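# Linear images of Bergman fans: purity and Kawamata–Viehweg vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be the Bergman fan of a matroid, realizable or not, and let $\phi$ be a rational linear map. We prove that $\phi(\Sigma)$ is pure-dimensional, and is the support of a positive tropical cycle. More precisely, every connected component of every fibre of $\phi$ meets a cone on which $\phi$ has maximal rank. This holds for all Lorentzian fans. We then prove that $H_i(\Sigma,\Sigma\setminus\ker\phi;\mathbb Q)=0$ for $i<\dim\phi(\Sigma)$ for every paving matroid, in every rank. For arbitrary matroids we prove it in a range of degrees given by the girth. Both results come from one lemma, which bounds the numerical dimension of a nef class by iterating the equality case of the Hodge index theorem.

**Mathematics Subject Classification (2020):** 14T15 (primary), 05B35, 14C30 (secondary).

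## 1. Introduction

This article concerns two properties of morphisms of irreducible varieties, and asks whether they survive for a matroid that comes from no variety.

The first is that the image is irreducible. If a matroid is realizable, a rational linear image of its Bergman fan is the tropicalization of an irreducible variety, so it is pure-dimensional [6], [18]. Without a realization one can still push the fan forward as a cycle [3], [11]. That construction ignores the cones whose dimension drops, and does not say whether their images stick out of the cycle.

The second is the vanishing of cohomology for a variety that is proper and generically finite over a torus. In top weight this is a statement on the homology of a fan, in the spirit of Hacking's theorem [12]. Y. Wang [19] proved this topological Kawamata–Viehweg theorem for realizable matroids, in his work on Speyer's conjecture. He proposed a conjectural route to it for all matroids [19, Theorem 1.8, Conjecture 1.10].

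We settle the first question for all matroids and the second for all paving matroids. We do not settle the second for arbitrary matroids, and we neither use nor prove Wang's conjecture.

**Hypothesis.** *$N$ and $W$ are real vector spaces with lattices, and $\phi:N\to W$ is a rational linear map. $\Sigma$ is a Lorentzian fan of dimension $d$ in $N$, in the sense of (2.1). The main example is the Bergman fan $\Sigma_M$ of a loopless matroid $M$ of rank $d+1$.*

**Notation.** *We write $|\Sigma|$ for the support. The rank of a cone $\kappa$ is $\dim\phi(\kappa)$, and*
$$\nu=\dim\phi(|\Sigma|)$$
*is the largest rank. For a nef class $b$, $\nu(b)$ is its numerical dimension, and $\nu(b,\eta)$ is its numerical dimension on the star of a cone $\eta$. Homology has rational coefficients.*

Our results are the following.

**Theorem 1** (Purity).

*i) Every connected component of every nonempty fibre of $\phi:|\Sigma|\to W$ meets a cone of rank $\nu$.*

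*ii) The image $\phi(|\Sigma|)$ is pure of dimension $\nu$, and is the support of a balanced fan with positive weights.*

*iii) If $\nu=d=\dim W$, the number of connected components of any fibre is at most the degree of $\phi$, taken with respect to a lattice of $W$ that contains the image of the lattice of $N$. In particular, a map of degree one has connected fibres.*

**Corollary 1.** *Any Minkowski sum $\phi_1(|\Sigma_{M_1}|)+\dots+\phi_k(|\Sigma_{M_k}|)$ of rational linear images of Bergman fans is pure-dimensional and supports a positive tropical cycle.*

**Theorem 2** (A vanishing criterion). *Let $b\ge0$ be a nef function on $\Sigma$, and let $1\le p<\nu(b)$. Suppose that*
$$\nu(b,\eta)\ge p-\dim\eta$$
*for every cone $\eta$ with $1\le\dim\eta\le p-1$ on all of whose rays $b$ is positive. Then $H_p(|\Sigma|,\{b>0\})=0$.*

**Theorem 3** (Vanishing for matroids). *Let $M$ be a loopless matroid, and let $0\le p<\nu$. If the simplification of $M$ has no circuit with at most $p+1$ elements, then*
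$$H_p(|\Sigma_M|,\,|\Sigma_M|\setminus\ker\phi)=0 .$$

A matroid of rank $d+1$ is *paving* if it has no circuit with at most $d$ elements.

**Corollary 2** (Kawamata–Viehweg vanishing for paving matroids). *Let $M$ be a loopless paving matroid of rank $d+1$.*

*i) For every $\phi$ and every $i<\nu$, $H_i(|\Sigma_M|,|\Sigma_M|\setminus\ker\phi)=0$.*

*ii) Let $b\ge 0$ be the support function of a rational polytope, with $\deg(b^d)>0$ on $\Sigma_M$. Then $H_i(|\Sigma_M|,\{b>0\})=0$ for all $i<d$.*

Part ii) is the conclusion of [19, Theorem 1.8], without its hypothesis of a weak Kodaira decomposition. Almost all matroids are non-realizable [16], and almost all are conjectured to be paving [15]. We now comment on the statements and their proofs.

*Purity.* Balancing and connectedness in codimension one do not imply Theorem 1. Consider the union of the coordinate planes $\langle e_1,e_2\rangle$, $\langle e_2,e_3\rangle$ and $\langle e_3,e_4\rangle$ in $\mathbb R^4$. It has both properties, but forgetting the third coordinate maps it onto the union of a plane and a transversal line. What replaces irreducibility is the Hodge index theorem, which for matroids is due to Adiprasito, Huh and Katz [1].

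*Vanishing.* Half-spaces in Bergman fans were treated by Adiprasito and Björner [2]. Hiatt, Simpson, Wang and Wu [13] treated them for complex realizations by Artin vanishing. Besides the realizable case, Wang [19] treats strictly convex functions on any Lorentzian fan and, for any matroid, the particular map needed for Speyer's conjecture.

His Bochner argument, which we reproduce in (4.1), shows that a harmonic cochain lives on cones whose stars are contracted by $b$. For a strictly convex function there are no such cones below the top dimension. For a big and nef function there can be many, and our task is to exclude them as supports of a harmonic cochain.

*The common step.* The proofs rest on three points.

1. A failure of purity produces a family of contracted $p$-dimensional cones, whose members are related by exchanging one ray at a time (3.2).
2. Under the hypotheses of Theorems 2 and 3, a nonzero harmonic cochain produces such a family too. Indeed, the Hodge index theorem forces each cocycle relation to have at most two nonzero terms (4.2), (5.2).
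3. The Key lemma (2.5) shows that the sum of the strata of such a family is numerically proportional to $b^p$, and concludes that $\nu(b)\le p$.

For $p=1$ the Key lemma is a form of Zariski's lemma on the fibres of a fibred surface, and the reader may wish to keep this case in mind. Theorem 1 is proved in (3.1)–(3.3), Theorem 2 in (4.2), and Theorem 3 in (5.1)–(5.3).

## 2. Numerical invariants of $\Sigma$

### Preliminaries

**(2.1) Lorentzian fans.** Fans are rational. Unless we say otherwise, they are simplicial and pure-dimensional, and carry a positive balanced weight.

A *marking* is a choice of a generator $v_\rho$ of each ray $\rho$. Let $x_\rho$ be the conewise linear function equal to $1$ at $v_\rho$ and to $0$ on the other rays. Put $x_\sigma=\prod_{\rho\in\sigma}x_\rho$. The Chow ring $A(\Sigma)$ is the real algebra generated by the $x_\rho$, modulo linear functions. The weight defines $\deg:A^d(\Sigma)\to\mathbb R$, compatibly with subdivision.

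A conewise linear function $f$ is *nef* if, for each cone $\eta$, there is a linear form $\ell$ such that $f-\ell$ vanishes on $\eta$ and is nonnegative on the other rays of the star of $\eta$. It is *ample* if $f-\ell$ can be made positive on those rays. The fan is *quasi-projective* if it has an ample function, which we always denote by $\omega$.

The degree of $x_\eta$ times a product of nef classes is nonnegative, and it is positive if the classes are ample. For $b$ nef, put
$$\nu(b,\eta)=\max\{k:\ \deg(x_\eta\, b^k\,\omega^{d-\dim\eta-k})>0\},\qquad \nu(b)=\nu(b,0).$$
Since $C\omega-b$ is ample for large $C$, this degree is positive for every $k\le\nu(b,\eta)$.

Following Ross [17] (see also [7]), a quasi-projective fan is *Lorentzian* if the following holds. For every cone $\eta$ of codimension $m\ge2$ and all ample $\ell_3,\dots,\ell_m$, the form
$$(\xi,\xi')\mapsto\deg(x_\eta\,\xi\,\xi'\,\ell_3\cdots\ell_m)\qquad\text{on }A^1(\Sigma)$$
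has exactly one positive eigenvalue. For nef $\ell_j$ it then has at most one. We use three known results.

(F1) A quasi-projective simplicial subdivision of a Lorentzian fan is Lorentzian [17].

(F2) A quasi-projective simplicial fan with support $|\Sigma_M|$ is Lorentzian. Moreover, for ample $\ell_3=\dots=\ell_m$, the above form is nondegenerate on $A^1$ of the star of $\eta$ [1], [5], [17].

(F3) Let $\Sigma$ be unimodular with support $|\Sigma_M|$, and let $z$ be an alternating function on its ordered $p$-dimensional cones. Suppose that for each $(p-1)$-dimensional cone $\tau$ there is a linear form that vanishes on $\tau$ and has the value $z(\tau,\rho)$ at $v_\rho$, for all $\rho$ in the link of $\tau$. Then there is $\Omega\in\bigwedge^pN^*$ with $z(\rho_1,\dots,\rho_p)=\Omega(v_{\rho_1},\dots,v_{\rho_p})$. This is the beginning of the tropical Deligne resolution of Amini and Piquerez [4]; see also [19, Theorems 9.1 and 9.3].

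**(2.2) Lemma** (Equality in the Hodge index theorem). *Let $q$ be a real symmetric bilinear form with at most one positive eigenvalue. Suppose that*
$$q(\omega,\omega),\ q(b,\omega),\ q(Y,\omega)>0,\qquad q(b,b),\ q(Y,Y)\ge0,\qquad q(b,Y)=0 .$$
*Then $q(b,b)=q(Y,Y)=0$, and $q(Y,\cdot)=c\,q(b,\cdot)$ for some $c>0$.*

*Proof.* Choose $c>0$ so that $v=Y-cb$ is orthogonal to $\omega$. The form is negative semidefinite on $\omega^\perp$, while $q(v,v)=q(Y,Y)+c^2q(b,b)\ge0$. So both terms vanish, and $v$ lies in the radical of $q$. $\square$

**(2.3) Lemma.** *Let $b$ be the support function of a rational polytope $\Pi\subset N^*$. Suppose that $b$ is linear on the cones of a quasi-projective fan $\Sigma$. If $k$ linear forms parallel to $\Pi$ are independent on some cone of $\Sigma$, then $\nu(b)\ge k$.*

*Proof.* We may take the forms $u_1,\dots,u_k$ rational. Complete them to rational forms $u_1,\dots,u_d$ that are independent on a maximal cone. Put $u_j^+=\max(u_j,0)$.

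After adding linear forms to $b$ and $\omega$, there is $\varepsilon>0$ such that $b\ge\varepsilon u_j^+$ for $j\le k$ and $\omega\ge\varepsilon u_j^+$ for $j>k$. Pass to a quasi-projective subdivision on which all these nef functions are conewise linear. A nonnegative conewise linear function is a nonnegative combination of the $x_\rho$. Replacing one factor at a time therefore gives
$$\deg(b^k\omega^{d-k})\ge\varepsilon^d\deg(u_1^+\cdots u_d^+).$$
By the projection formula [3], the right side is a positive multiple of the degree of $(u_1,\dots,u_d):|\Sigma|\to\mathbb R^d$. This degree counts a general fibre with positive multiplicities. It is positive because the image has nonempty interior. $\square$

**(2.4) The subdivision adapted to a cone.** Let $P\subset W$ be a pointed rational cone. Let $\Pi\subset W^*$ be the intersection of $\{\xi:\xi|_P\le0\}$ with a rational cube centred at $0$. It is a full-dimensional polytope whose normal cone at $0$ is $P$. Put
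$$b_P(v)=\max_{\xi\in\Pi}\xi(\phi(v)).$$

The cones $\kappa\cap\phi^{-1}(C)$, with $\kappa\in\Sigma$ and $C$ in the normal fan of $\Pi$, form a fan, not necessarily simplicial, on which $\omega+b_P$ is strictly convex. Let $\Sigma_P$ be a pulling triangulation of this fan. It has no further rays and is quasi-projective, so it is Lorentzian by (F1). It has the following properties.

a) A cone of $\Sigma$ that maps into $P$ is still a cone of $\Sigma_P$.

b) The function $b_P$ is nef and vanishes on $\phi^{-1}(P)$. Moreover $\nu(b_P)\ge\nu$.

c) Let $\eta\in\Sigma_P$ map into $P$, and let $F$ be the smallest face of $P$ containing $\phi(\eta)$. If a cone of $\Sigma$ or of $\Sigma_P$ containing $\eta$ has an image of dimension at least $k$ in $W/\langle F\rangle$, then $\nu(b_P,\eta)\ge k$.

Property a) holds by construction, and b) follows from (2.3). For c), note that on the star of $\eta$ the function $b_P$ is the pull-back of the support function of the face $\Pi\cap F^\perp$. This face spans $F^\perp$, so (2.3) applies to the star.

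### Families of contracted cones

Let $\mathcal C$ be a set of ordered $p$-tuples of distinct rays, each spanning a cone of $\Sigma$. For $\sigma=(a_1,\dots,a_p)\in\mathcal C$, write $\sigma[i\to y]$ for the tuple obtained by replacing $a_i$ by $y$. The *$i$-th panel* of $\sigma$ is
$$\pi_i(\sigma)=\{y:\ \sigma[i\to y]\in\mathcal C\}.$$
It contains $a_i$ and no other entry of $\sigma$. A *prefix* is an initial segment of an element of $\mathcal C$. For $\alpha\in A^{p+1}(\Sigma)$ we write
$$\langle\alpha\rangle=\deg(\alpha\,\omega^{d-p-1}).$$

**(2.5) Key lemma.** *Let $\Sigma$ be a marked Lorentzian fan, let $b$ be nef, and let $1\le p\le d-1$. Suppose that $\mathcal C$ is nonempty and that, for every $\sigma\in\mathcal C$:*

*(C1) $\langle b\,x_\sigma\rangle=0$;*

*(C2) $\sum_{y\in\pi_i(\sigma)}\langle x_yx_\sigma\rangle=0$ for every $i$;*

*(C3) a ray in the link of $\sigma$ belongs to at most one panel of $\sigma$;*

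*(C4) for $1\le i\le p-1$, the prefix $\eta$ of $\sigma$ of length $i$ satisfies $\nu(b,\eta)\ge p-i$.*

*Then $\nu(b)\le p$.*

*Proof.* Suppose that $\nu(b)\ge p+1$. Then (C4) also holds for the empty prefix. For a prefix $\eta$, let $\mathcal C_\eta$ be the set of elements of $\mathcal C$ beginning with $\eta$, and put $\Theta_\eta=\sum_{\sigma\in\mathcal C_\eta}x_\sigma$.

We prove by descending induction on the length $i$ of $\eta$ that there is $c_\eta>0$ such that
$$\langle\Theta_\eta\,\xi\rangle=c_\eta\,\langle x_\eta\, b^{p-i}\,\xi\rangle\qquad\text{for all }\xi\in A^1(\Sigma).\tag{1}$$
For $i=p$ take $c_\eta=1$. Now let $i<p$. The form
$$q(\xi,\xi')=\langle x_\eta\,b^{p-i-1}\,\xi\,\xi'\rangle$$
has at most one positive eigenvalue, and $q(b,b)\ge0$. By (C4), $q(b,\omega)$ and $q(\omega,\omega)$ are positive.

Let $R$ be the set of rays $a$ such that $\eta a$ is a prefix, and write $c_a=c_{\eta a}$. By induction,
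$$c_a\,q(x_a,\xi)=\langle\Theta_{\eta a}\,\xi\rangle\qquad(a\in R).\tag{2}$$
Thus $q(x_a,\omega)>0$, and $q(x_a,b)=0$ by (C1). For distinct $a,y\in R$, put
$$T(a,y)=\sum_{\sigma\in\mathcal C_{\eta a},\ y\in\pi_{i+1}(\sigma)}\langle x_yx_\sigma\rangle\ \ge0 .$$
The exchange $\sigma\mapsto\sigma[i+1\to y]$ shows that $T(a,y)=T(y,a)$.

*The diagonal entries.* By (2) and (C2),
$$c_a\,q(x_a,x_a)=-\sum_{y\in R,\ y\ne a}T(a,y).\tag{3}$$

*The other entries.* We claim that, for distinct $a,y\in R$,
$$c_a\,q(x_a,x_y)\ge T(a,y).\tag{4}$$
By (2), the left side is $\sum_{\sigma\in\mathcal C_{\eta a}}\langle x_yx_\sigma\rangle$. Suppose that $\sigma$ contains $y$, necessarily in a position $l>i+1$. Then (C2) gives
$$\langle x_yx_\sigma\rangle=-\sum_{y'\in\pi_l(\sigma),\ y'\ne y}\langle x_{y'}x_\sigma\rangle=-\sum_{y'\in\pi_l(\sigma),\ y'\ne y}\langle x_y\,x_{\sigma[l\to y']}\rangle .$$
Substituting this for all such $\sigma$, we obtain
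$$c_a\,q(x_a,x_y)=\sum_{\sigma\in\mathcal C_{\eta a},\ y\notin\sigma}\bigl(1-n(\sigma)\bigr)\langle x_yx_\sigma\rangle ,$$
where $n(\sigma)$ is the number of $l>i+1$ with $y\in\pi_l(\sigma)$.

In this sum, $\langle x_yx_\sigma\rangle$ is positive if $y$ is in the link of $\sigma$, and zero otherwise. In the first case (C3) gives $n(\sigma)\le1$, and gives $n(\sigma)=0$ when $y\in\pi_{i+1}(\sigma)$. This proves (4).

*The equality case.* Apply (4) in both orders. We get
$$T(a,y)\le\min(c_a,c_y)\,q(x_a,x_y)\le\sqrt{c_ac_y}\;q(x_a,x_y).\tag{5}$$
Put $Y=\sum_{a\in R}\sqrt{c_a}\,x_a$. By (3) and (5), $q(Y,Y)\ge0$. We also have $q(Y,b)=0$ and $q(Y,\omega)>0$. By Lemma (2.2),
$$q(b,b)=q(Y,Y)=0,\tag{6}$$
and $q(Y,\cdot)$ is proportional to $q(b,\cdot)$. In particular $q(Y,x_a)=0$ for $a\in R$.

Since $q(Y,Y)=0$, equality holds throughout (5). So $c_a=c_y$ whenever $q(x_a,x_y)\neq0$. Put $X=\sum_{a\in R}c_ax_a$. Then
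$$q(X,x_a)=\sqrt{c_a}\;q(Y,x_a)=0\qquad(a\in R),$$
so $q(X,X)=0$. A second application of (2.2) gives $q(X,\cdot)=c_\eta\, q(b,\cdot)$ with $c_\eta>0$. By (2), $q(X,\xi)=\langle\Theta_\eta\xi\rangle$, and (1) follows.

At the last step, $\eta$ is empty and (6) reads $\langle b^{p+1}\rangle=0$. This contradicts $\nu(b)\ge p+1$. $\square$

## 3. Purity of the image

Fix $w\in W$ and a connected component $Z$ of $|\Sigma|\cap\phi^{-1}(w)$. Let $\mathcal K$ be the set of closed cones of $\Sigma$ that meet $Z$, and let $p$ be their largest rank. We suppose that $p<\nu$, and derive a contradiction.

The fibre over $0$ is connected and meets every cone. Hence $w\ne0$, and so $1\le p\le d-1$.

**(3.1) A general cone near $w$.** Choose an open neighbourhood $O$ of $w$ such that every $\phi(\kappa)$, $\kappa\in\Sigma$, that meets $O$ contains $w$. For $\kappa\in\mathcal K$, the convex set $\kappa\cap\phi^{-1}(w)$ lies in $Z$. Consequently:

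$(*)$ *$\mathcal K$ contains every cone that contains a member of $\mathcal K$. It also contains every face of a member whose image meets $O$.*

Take $\kappa_0\in\mathcal K$ of rank $p$, and let $L$ be the span of $\phi(\kappa_0)$. Choose a small open ball $B$ of $L$, contained in $O\cap\phi(\kappa_0)$, that avoids $0$ and the boundaries in $L$ of all the sets $\phi(\kappa)\cap L$. Choose independent rational vectors $w_1,\dots,w_p\in B$, and let $P$ be the cone they span.

For each $\kappa\in\Sigma$, either $\phi(\kappa)$ contains $P$, and then it meets $O$, or $\phi(\kappa)\cap P=\{0\}$.

**(3.2) Proof of Theorem 1 i).** We work on $\Sigma_P$, with $b=b_P$.

Let $\rho$ be a ray of $\Sigma_P$ with $0\ne\phi(\rho)\subset P$. It has the form $\kappa\cap\phi^{-1}(C)$, with $\kappa\in\Sigma$ and $C$ a face of $P$. By (3.1), $\phi(\kappa)\supset P$. Hence $\phi(\rho)=C$, and $C$ is a ray of $P$. We choose the marking so that $\phi(v_\rho)\in\{w_1,\dots,w_p\}$ for all such $\rho$.

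Let $\mathcal C$ be the set of tuples $(a_1,\dots,a_p)$ with $\phi(v_{a_i})=w_i$ that span a cone of $\Sigma_P$ contained in a member of $\mathcal K$. The set $\kappa_0\cap\phi^{-1}(P)$ is a union of cones of $\Sigma_P$ and maps onto $P$. One of these cones has an interior point of $P$ in its image, so it has a ray over each $w_i$. Thus $\mathcal C$ is nonempty.

Let $\sigma\in\mathcal C$, and let $\gamma\in\Sigma_P$ contain $\sigma$. Write $\gamma\subset\kappa\cap\phi^{-1}(C)$ as in (2.4). By $(*)$, the smallest cone of $\Sigma$ containing $\sigma$ is in $\mathcal K$, and hence so is $\kappa$. Its rank is at most $p$ and its image contains $P$, so $\phi(\kappa)\subset L$. Since $P$ is a face of $C$,
$$\phi(\gamma)\subset C\cap L=P .$$
Therefore each ray of the link of $\sigma$ maps to $0$ or lies over one of the $w_i$. It belongs to $\pi_i(\sigma)$ exactly when it lies over $w_i$.

We check the hypotheses of the Key lemma.

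- (C1) holds because $b$ vanishes on the star of $\sigma$.
- For (C2), take $\xi\in W^*$ with $\xi(w_j)=\delta_{ij}$. On the star of $\sigma$, the linear function $\xi\circ\phi$ equals $\sum_{y\in\pi_i(\sigma)}x_y$.
- (C3) holds because the $w_i$ are distinct.
- (C4) follows from (2.4) c), applied to the cone $\sigma$ itself.

The Key lemma gives $\nu(b)\le p$, while (2.4) b) gives $\nu(b)\ge\nu>p$. $\square$

**(3.3) End of the proof of Theorem 1.**

ii) By i), the image is the union of the images of the cones of rank $\nu$. By Carathéodory's theorem, it is also the union of the images of the $\nu$-dimensional cones on which $\phi$ is injective. Take $\omega$ rational. The cycle $\omega^{d-\nu}\cdot\Sigma$ has positive weight on every $\nu$-dimensional cone. Its push-forward [11] therefore has positive weights and support $\phi(|\Sigma|)$.

iii) Keep the notation $Z$, $\mathcal K$, $O$, with $O$ a ball. For general $w'\in O$, count with their tropical multiplicities the preimages of $w'$ that lie in cones of $\mathcal K$. Call this number $n_Z(w')$.

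Consider a $(d-1)$-dimensional cone whose image meets $O$. By $(*)$, either all or none of the maximal cones containing it belong to $\mathcal K$. The balancing condition then shows, as in the definition of the degree [11], that $n_Z$ is constant. By i) it is a positive integer. Different components $Z$ give disjoint sets $\mathcal K$, so the sum of the $n_Z$ is the degree of $\phi$. $\square$

*Proof of Corollary 1.* Up to a lattice isomorphism, a product of Bergman fans has the support of the Bergman fan of a parallel connection of the matroids. Apply Theorem 1 to $\phi_1+\dots+\phi_k$. $\square$

## 4. Harmonic cochains and the vanishing criterion

Let $b\ge0$ be nef on the Lorentzian fan $\Sigma$, and let $1\le p\le d-1$. Let $\Delta$ be the simplicial complex of the cones on all of whose rays $b$ is positive. The set $\{b>0\}$ deformation retracts onto $\Delta$, and $|\Sigma|$ is contractible. Hence
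$$H_p(|\Sigma|,\{b>0\})\cong\widetilde H_{p-1}(\Delta).$$
We mark the rays of $\Delta$ so that $b(v_\rho)=1$. Then $b=\sum_{\rho\in\Delta}x_\rho$.

**(4.1) The Bochner identity.** The argument of this paragraph is Wang's [19, §5], written here in the manner of Garland [10].

Let $z$ be a real alternating function on the ordered $p$-dimensional cones of $\Delta$, extended by zero to $\Sigma$. Below, $\tau$, $\sigma$ and $\kappa$ run over the cones of $\Delta$ of dimensions $p-1$, $p$ and $p+1$. Put
$$z_\tau=\sum_\rho z(\tau,\rho)\,x_\rho,\qquad q_\tau(\xi,\xi')=\langle x_\tau\,\xi\,\xi'\rangle .$$
Write the coboundary as $\delta z(\kappa)=\sum_{\rho\in\kappa}t_\rho$, where $t_\rho=\pm z(\kappa\setminus\rho)$. If $\kappa=\tau\cup\{\rho,\rho'\}$, the signs satisfy
$$t_\rho\, t_{\rho'}=-z(\tau,\rho)\,z(\tau,\rho').\tag{7}$$

In $\sum_\tau q_\tau(z_\tau,z_\tau)$, the square terms contribute $\sum_\sigma z(\sigma)^2\sum_{\rho\in\sigma}\langle x_\rho x_\sigma\rangle$. By (7), the cross terms contribute $\sum_\kappa\langle x_\kappa\rangle\bigl(\sum_\rho t_\rho^2-\delta z(\kappa)^2\bigr)$. Adding them gives
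$$\sum_\tau q_\tau(z_\tau,z_\tau)=\sum_\sigma z(\sigma)^2\langle b\,x_\sigma\rangle-\sum_\kappa\langle x_\kappa\rangle\,\delta z(\kappa)^2 .\tag{8}$$

**Lemma.** *If $\widetilde H_{p-1}(\Delta)\ne0$, there is a cocycle $z\ne0$ such that:*

*i) $q_\tau(z_\tau,\cdot)=0$ for all $\tau$;*

*ii) $\langle b\,x_\sigma\rangle=0$ whenever $z(\sigma)\ne0$.*

*Proof.* Use the inner product on cochains with weights $\deg(x_\sigma\omega^{d-p})$. Take a nonzero cocycle $z$ orthogonal to the coboundaries of the augmented complex. Orthogonality means that $q_\tau(z_\tau,\omega)=0$ for all $\tau$.

So every term on the left of (8) is nonpositive, and every term on the right is nonnegative. All of them vanish, which gives ii). It also gives i), because $q_\tau$ is semidefinite on $\omega^\perp$. $\square$

**(4.2) Proof of Theorem 2.** Suppose that the group is nonzero. Take $z$ as in (4.1), scaled so that it takes the value $1$.

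Fix $\tau$ with $z_\tau\neq 0$, and write $z_\tau=Y^+-Y^-$ according to the signs of the coefficients. By i),
$$q_\tau(Y^+,\omega)=q_\tau(Y^-,\omega)>0,\qquad q_\tau(Y^+,Y^+)=q_\tau(Y^+,Y^-)\ge0 .$$
By ii), $q_\tau(Y^+,b)=0$. By hypothesis, $q_\tau(b,\omega)>0$. Lemma (2.2) now gives $q_\tau(Y^+,Y^-)=0$. So $z(\tau,\rho)$ and $z(\tau,\rho')$ never have opposite signs when $\tau\cup\{\rho,\rho'\}$ is a cone.

By (7), any two nonzero terms of a relation $\sum_{\rho\in\kappa}t_\rho=0$ then have opposite signs. Hence there are at most two of them. If there are two, $t_\rho$ and $t_{\rho'}$, then $z(\tau,\rho)=z(\tau,\rho')$.

Let $\mathcal C$ be the set of ordered cones $\sigma$ with $z(\sigma)=1$.

- (C1) is ii).
- (C3) holds because a cone $\kappa$ has at most two facets in the support of $z$.
- For (C2), let $a$ be the $i$-th entry of $\sigma$, and let $\tau=\sigma\setminus a$. For $y$ in the link of $\sigma$, we have just shown that $z(\sigma[i\to y])$ is $0$ or $1$. So (C2) is the equation $q_\tau(z_\tau,x_a)=0$.
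- (C4) is the hypothesis of the theorem.

The Key lemma gives $\nu(b)\le p$, a contradiction. $\square$

For Bergman fans, the harmonic cochain can be freed from the subdivision on which it was constructed. The next statement is [19, Proposition 1.12], with the support condition made explicit. Put $U=\phi^*W^*\subset N^*$.

**(4.3) Proposition.** *Let $1\le p\le d-1$, and suppose that $H_p(|\Sigma_M|,|\Sigma_M|\setminus\ker\phi)\ne0$. Then there is a nonzero $\Omega\in\bigwedge^pN^*$ with the following properties.*

*i) For every $u\in U$, the form $u\wedge\Omega$ vanishes on the span of every cone of $\Sigma_M$.*

*ii) Let $\gamma$ be a $p$-dimensional convex cone that is a union of cones of $\Sigma_M$. If $\gamma\cap\ker\phi\ne\{0\}$, then $\Omega$ vanishes on the span of $\gamma$.*

*Proof.* Let $b=\|\phi(\cdot)\|$ for a rational polyhedral norm. Take a unimodular quasi-projective subdivision $\Sigma$ of $\Sigma_M$ on which $b$ is conewise linear, and take $z$ as in (4.1). By the nondegeneracy in (F2), each $z_\tau$ is linear on the star of $\tau$. By (F3), $z$ comes from a form $\Omega$.

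This form vanishes on every $p$-dimensional cone of $\Sigma$ that has a ray in $\ker\phi$. A cone $\gamma$ as in ii) contains such a cone, which proves ii).

For i), it suffices to consider a $(p+1)$-dimensional cone $\kappa$ of $\Sigma$. If $\kappa$ has a ray in $\ker\phi$, every term in the expansion of $(u\wedge\Omega)(\kappa)$ is zero.

Suppose instead that $\kappa\in\Delta$. Put $b'=b+\varepsilon u$, with $\varepsilon$ small. This function has the same class and the same positive rays as $b$. Apply (8) to $b'$, to the corresponding marking, and to the cochain $z'$ that $\Omega$ defines in that marking. The left side vanishes, because each $z'_\tau$ is linear on the star of $\tau$. The first sum on the right vanishes by (4.1) ii). Hence $\delta z'=0$, that is, $db'\wedge\Omega=0$ on $\kappa$. Subtracting the same equation for $b$ gives $u\wedge\Omega=0$ on $\kappa$. $\square$

## 5. The case of paving matroids

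Let $E$ be the ground set of $M$, and write $e_S=\sum_{a\in S}e_a$. Then $N=\mathbb R^E/\mathbb Re_E$, and the cones of $\Sigma_M$ are spanned by the vectors $e_F$, with $F$ in a chain of nonempty proper flats.

We prove Theorem 3. The case $p=0$ is clear, so let $1\le p<\nu\le d$. Simplification does not change the fan, and we may replace $W$ by $\phi(N)$. So we assume that every subset of $E$ with at most $p+1$ elements is independent, and that the vectors $\phi(e_a)$ span $W$. In particular $\dim W\ge p+1$.

Suppose that the homology group is nonzero, and take $\Omega$ as in (4.3). Write
$$z(a_1,\dots,a_p)=\Omega(e_{a_1},\dots,e_{a_p}).$$
This function is not identically zero.

### Reduction to a coarse fan

**(5.1) The null flats.** Call a flat $H$ of rank $p+1$ *null* if $\phi(e_H)=0$. Two distinct null flats have at most $p$ elements in common. So there is a paving matroid $M'$ of rank $p+2$ on $E$ whose hyperplanes are the null flats and the $(p+1)$-element sets contained in no null flat.

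The atoms, the null flats and $E$ form a building set of $M'$. Let $\Sigma'\subset N$ be its nested set fan. It is simplicial and quasi-projective, with support $|\Sigma_{M'}|$ [8], [9]. So it is Lorentzian, of dimension $p+1$. Its maximal cones are of two kinds:

- the cone spanned by $(e_a)_{a\in S}$, where $|S|=p+1$ and $S$ lies in no null flat; we call such a set $S$ *free*;
- the cone spanned by $e_H$ and $(e_a)_{a\in\sigma}$, where $H$ is null, $\sigma\subset H$ and $|\sigma|=p$.

Every $p$-element subset of $E$ spans a cone of $\Sigma'$.

**Lemma.**

*i) If $z(\sigma)\ne0$, the cone spanned by $(e_a)_{a\in\sigma}$ meets $\ker\phi$ only in $0$.*

*ii) If $H$ is null, $\tau\subset H$ and $|\tau|=p-1$, then $\Omega((e_a)_{a\in\tau},e_H)=0$.*

*iii) If $S$ is free, then $u\wedge\Omega$ vanishes on the span of $(e_a)_{a\in S}$, for all $u\in U$.*

*iv) Some cone of $\Sigma'$ has rank $p+1$.*

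*Proof.* Every subset of $E$ with at most $p$ elements is a flat of $M$. So the cones in i) and ii) are unions of cones of $\Sigma_M$, and (4.3) ii) applies.

For iii), let $H$ be the closure of $S$ in $M$, and let $N_H$ be the span of the $e_a$, $a\in H$. For each $p$-element set $\sigma\subset H$, the vectors $e_H$ and $(e_a)_{a\in\sigma}$ span the same space as a cone of $\Sigma_M$. By (4.3) i), the contraction $\iota_{e_H}(u\wedge\Omega)$ therefore vanishes on $N_H$. Hence so does
$$u\wedge\iota_{e_H}(u\wedge\Omega)=u(e_H)\,u\wedge\Omega .$$
Since $H$ is not null, the forms $u$ with $u(e_H)\ne0$ span $U$. This proves iii).

For iv), start with a chain of flats $F_1\subset\dots\subset F_{p+1}$ of $M$ on whose cone $\phi$ is injective. One exists because $\nu\ge p+1$. Put $F_0=\emptyset$. We have
$$e_{F_j}-e_{F_{j-1}}=\sum_G\,(e_G-e_{F_{j-1}}),$$
where $G$ runs over the flats inside $F_j$ that cover $F_{j-1}$. So we can replace $F_j$ by one of these $G$ and keep injectivity. Doing this for $j=1,2,\dots$ in turn, we may assume that $F_j$ has rank $j$.

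Then $F_{p+1}$ is not null. For some $y\in F_{p+1}\setminus F_p$, the vectors $\phi(e_a)$, $a\in F_p\cup\{y\}$, are independent, and this set is free. $\square$

### The support of the form

**(5.2) Lemma.** *Let $S=\tau\cup\{a,y\}$ be free, with $|\tau|=p-1$. Then $z(\tau,a)\,z(\tau,y)\ge0$.*

The proof is of the kind used by Libgober and Yuzvinsky [14] for resonance in degree one.

*Proof.* We may assume that $z(\tau,a)>0$. On $\Sigma'$, marked by the $e_s$ and the $e_H$, put $q(\xi,\xi')=\deg(x_\tau\xi\xi')$. Call distinct $s,s'\in E\setminus\tau$ *adjacent* if $\tau\cup\{s,s'\}$ is free. Then $q(x_s,x_{s'})$ is positive if they are adjacent, and zero otherwise.

Since $\dim W\ge p+1$, there is a nonzero $u\in U$ that vanishes on $e_a$ and on the $e_s$, $s\in\tau$. Write $u(s)=u(e_s)$. Both $u$ and $\Omega((e_s)_{s\in\tau},\cdot)$ vanish on $\tau$ and, by (5.1) ii), on the rays $e_H$ of its star. So the classes
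$$\sum_{s\in E\setminus\tau}u(s)\,x_s\qquad\text{and}\qquad\sum_{s\in E\setminus\tau}z(\tau,s)\,x_s\tag{9}$$
lie in the radical of $q$. Write the first as $B^+-B^-$ according to signs. Then $q(B^+,\omega)>0$ and $q(B^+,B^+)=q(B^+,B^-)\ge0$.

For adjacent $s,s'$, (5.1) iii) gives
$$u(s)\,z(\tau,s')=u(s')\,z(\tau,s).$$
Let $D=\{s:\ u(s)=0,\ z(\tau,s)\ne0\}$. This set contains $a$. By the last equation, $u$ vanishes at every element adjacent to an element of $D$. Such an element therefore lies in $D$ as soon as $z(\tau,\cdot)$ is nonzero on it.

Write $\sum_{s\in D}z(\tau,s)x_s=Y^+-Y^-$ according to signs. The preceding remarks and (9) give, for $s\in D$,
$$q(x_s,B^+)=0,\qquad q(x_s,Y^+-Y^-)=0 .$$
So $q(Y^+,B^+)=0$ and $q(Y^+,Y^+)=q(Y^+,Y^-)\ge0$. Also $q(Y^+,\omega)>0$. Lemma (2.2) gives $q(Y^+,Y^-)=0$.

If $z(\tau,y)$ were negative, $y$ would lie in $D$, and the pair $a,y$ would make $q(Y^+,Y^-)$ positive. $\square$

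**Corollary.** *Let $\sigma=(a_1,\dots,a_p)$ satisfy $z(\sigma)\ne0$, and let $\sigma\cup\{y\}$ be free. Then one of the following holds.*

*a) $z(\sigma[i\to y])=0$ for all $i$, and $\phi(e_y)=0$.*

*b) $z(\sigma[i\to y])\ne0$ for exactly one $i$. For this $i$,*
$$\phi(e_y)=\lambda\,\phi(e_{a_i}),\qquad\text{where }\lambda=\frac{z(\sigma[i\to y])}{z(\sigma)}>0 .$$

*Proof.* Put $S=\sigma\cup\{y\}$. By (5.1) iii), $\sum_{s\in S}t_s\,\phi(e_s)=0$, where $t_s=\pm z(S\setminus s)$ with the signs of (7). By the lemma, any two nonzero $t_s$ have opposite signs, so at most two are nonzero. Since $t_y\neq 0$, the assertion follows. $\square$

### The vanishing theorem

**(5.3) Proof of Theorem 3.** Choose a $p$-element set $\sigma_0$ with $z(\sigma_0)\ne0$. By (5.1) i), the vectors $\phi(e_a)$, $a\in\sigma_0$, are nonzero and span a pointed cone $P$.

Choose a complete flag $0=P_0\subset P_1\subset\dots\subset P_k=P$ of faces. Order $\sigma_0=(a_1,\dots,a_p)$ so that $\phi(e_{a_j})\in P_j\setminus P_{j-1}$ for $j\le k$. Then, for every $i$:

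$(**)$ *The smallest face of $P$ containing $\phi(e_{a_1}),\dots,\phi(e_{a_i})$ has dimension at most $i$.*

Change the marking to $v_y=e_y/\|\phi(e_y)\|$ whenever $\phi(e_y)\ne0$. Let $\mathcal C$ be the set of tuples $(y_1,\dots,y_p)\in E^p$ such that
$$\phi(v_{y_i})=\phi(v_{a_i})\ \text{ for all } i,\qquad\Omega(v_{y_1},\dots,v_{y_p})=\Omega(v_{a_1},\dots,v_{a_p}).$$

Let $\sigma\in\mathcal C$. In the new marking, (5.1) ii) and the corollary in (5.2) say that a ray $y$ of the link of $\sigma$ in $\Sigma'$ is of one of two types.

- It lies in $\ker\phi$, and $\Omega(\sigma[i\to y])=0$ for all $i$.
- It lies in exactly one panel $\pi_i(\sigma)$, and $\Omega(\sigma[l\to y])=0$ for $l\ne i$.

In particular, the star of $\sigma$ maps into $P$. By (2.4) a), it is unchanged in the subdivision $\Sigma'_P$. We apply the Key lemma to $\Sigma'_P$, with $b=b_P$.

- (C1) holds because $b$ vanishes on the star of $\sigma$.
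- (C2) holds because, on that star, $\sum_{y\in\pi_i(\sigma)}x_y$ equals the linear function $v\mapsto\Omega(\sigma[i\to v])/\Omega(\sigma)$.
- (C3) has just been noted.
- For (C4), let $\eta$ be a prefix of length $i$, and let $F$ be the smallest face of $P$ containing $\phi(\eta)$. By $(**)$, $\dim W/\langle F\rangle\ge p+1-i$. Choose $p-i$ elements of $E$ whose images in $W/\langle F\rangle$ are independent. Together with $\eta$ they form a $p$-element set, hence a cone of $\Sigma'$. By (2.4) c), $\nu(b,\eta)\ge p-i$.

The Key lemma gives $\nu(b)\le p$. But (5.1) iv) and (2.4) b) give $\nu(b)\ge p+1$. This contradiction proves the theorem. $\square$

**(5.4) Proof of Corollary 2.** If $i<\nu$, then $i+1\le d$, so Theorem 3 gives i).

For ii), let $b$ be the support function of $\Pi$. Since $b\ge0$, the polytope $\Pi$ contains $0$. Let $\phi$ be the projection $N\to W=N/\Pi^\perp$. Then $b$ is pulled back from $W$, and $\{b=0\}=\phi^{-1}(K)$ for a pointed cone $K$. By the projection formula, $\deg(b^d)>0$ forces $\nu=d$.

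Wang's injectivity theorem [19, Theorem 1.5] states that, for a Lorentzian fan and a pointed polyhedral cone $K$, the map
$$\widetilde H_j(|\Sigma|\setminus\phi^{-1}(K))\longrightarrow\widetilde H_j(|\Sigma|\setminus\ker\phi)$$
is injective for every $j$. So ii) follows from i). $\square$

*Remark.* The hypothesis on circuits guarantees that the auxiliary form $u$ of (5.2) is nonzero on the star of $\tau$, and it supplies (C4). For a general matroid, $M/\tau$ may have parallel classes on each of which $u$ sums to zero, and the star of $\tau$ is then contracted entirely. The present argument does not cover this case.

## References

[1] K. Adiprasito, J. Huh, E. Katz, *Hodge theory for combinatorial geometries*, Ann. of Math. 188 (2018), 381–452.

[2] K. Adiprasito, A. Björner, *Filtered geometric lattices and Lefschetz section theorems over the tropical semiring*, arXiv:1401.7301.

[3] L. Allermann, J. Rau, *First steps in tropical intersection theory*, Math. Z. 264 (2010), 633–670.

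[4] O. Amini, M. Piquerez, *Hodge theory for tropical varieties*, arXiv:2007.07826.

[5] F. Ardila, G. Denham, J. Huh, *Lagrangian geometry of matroids*, J. Amer. Math. Soc. 36 (2023), 727–794.

[6] R. Bieri, J. R. J. Groves, *The geometry of the set of characters induced by valuations*, J. Reine Angew. Math. 347 (1984), 168–195.

[7] P. Brändén, J. Leake, *Lorentzian polynomials on cones*, arXiv:2304.13203.

[8] E. M. Feichtner, B. Sturmfels, *Matroid polytopes, nested sets and Bergman fans*, Port. Math. 62 (2005), 437–468.

[9] E. M. Feichtner, S. Yuzvinsky, *Chow rings of toric varieties defined by atomic lattices*, Invent. Math. 155 (2004), 515–536.

[10] H. Garland, *$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups*, Ann. of Math. 97 (1973), 375–423.

[11] A. Gathmann, M. Kerber, H. Markwig, *Tropical fans and the moduli spaces of tropical curves*, Compos. Math. 145 (2009), 173–195.

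[12] P. Hacking, *The homology of tropical varieties*, Collect. Math. 59 (2008), 263–273.

[13] S. Hiatt, C. Simpson, B. Wang, C. Wu, *Topology and Euler characteristics of tropical varieties*, arXiv:2606.10817.

[14] A. Libgober, S. Yuzvinsky, *Cohomology of the Orlik–Solomon algebras and local systems*, Compos. Math. 121 (2000), 337–361.

[15] D. Mayhew, M. Newman, D. Welsh, G. Whittle, *On the asymptotic proportion of connected matroids*, European J. Combin. 32 (2011), 882–890.

[16] P. Nelson, *Almost all matroids are nonrepresentable*, Bull. Lond. Math. Soc. 50 (2018), 245–248.

[17] D. Ross, *Lorentzian fans*, arXiv:2304.13176.

[18] B. Sturmfels, J. Tevelev, *Elimination theory for tropical varieties*, Math. Res. Lett. 15 (2008), 543–562.

[19] Y. Wang, *Positivity of the $g$-polynomial*, arXiv:2612.50611.
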